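# Uniquely amenable groups are precompact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a topological group has exactly one invariant mean on its bounded right uniformly continuous functions if and only if it is precompact. This answers a question of Megrelishvili, Pestov and Uspenskij. More generally, the Samuel compactification of every non-precompact group has at least two minimal subflows. We also show that every non-precompact SIN group is ambitable. This answers Pachl's questions on ambitability and topological centres for all SIN groups, and in particular for all abelian groups.

## 1. Introduction

Throughout, $G$ is a Hausdorff topological group and $\mathcal N$ is the set of symmetric neighbourhoods of its identity $e$. The group is *precompact* if for every $U\in\mathcal N$ there is a finite $F$ with $G=FU$. It is a *SIN group* if it has a base at $e$ of conjugation-invariant neighbourhoods.

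Let $\mathrm{RUC}(G)$ be the space of bounded real functions that are uniformly continuous for the entourages $\{(x,y):xy^{-1}\in U\}$, $U\in\mathcal N$. Its spectrum $S(G)$ is the *Samuel compactification*, or *greatest ambit*, of $G$. Under left translation it is a $G$-*flow*, that is, a compact Hausdorff space with a continuous action of $G$. The group is *uniquely amenable* if $\mathrm{RUC}(G)$ has exactly one left-invariant mean.

Precompact groups are uniquely amenable, by the uniqueness of Haar measure. Megrelishvili, Pestov and Uspenskij [5] asked about the converse:

> Is every uniquely amenable topological group precompact?

### Previous results

The answer is positive for separable metrizable groups (see [5]). To our knowledge, the strongest previous results are due to Pachl [7, 8]. They use the following notion.

For a continuous right-invariant pseudometric $\Delta$ on $G$, let $\mathcal L(\Delta)$ be the set of $1$-Lipschitz functions $(G,\Delta)\to[0,1]$. It is compact in the topology of pointwise convergence, and it is a $G$-flow under $(gf)(x)=f(xg)$. The group is *ambitable* if each $\mathcal L(\Delta)$ lies in the pointwise closure $\overline{Gf}$ of the orbit of some $f\in\mathrm{RUC}(G)$.

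Pachl showed that no ambitable group is uniquely amenable [7, §5]. He proved that a non-precompact group is ambitable under various cardinality hypotheses ([7, §4], [8, Theorem 3.35]). Each of the following suffices:

- $G$ is locally $\aleph_n$-bounded for some finite $n$; this includes locally compact groups and separable groups.
- Every continuous right-invariant pseudometric is dominated by one whose density has uncountable cofinality.

He asked whether every group is precompact or ambitable [7, Question 1]. He also asked for the topological centres of $\mathrm{RUC}(G)^*$ and $S(G)$ in general [7, Questions 2 and 3]. These centres were determined for locally compact groups by Lau [3] and Lau and Pym [4], for $\aleph_0$-bounded groups by Ferri and Neufang [1], and for ambitable groups in [7].

Pachl's construction places translates of finite sets far apart, one at a time. It breaks down when the density of the group exceeds the size of every uniformly discrete subset, as can happen at density $\aleph_\omega$. In June 2026 Pachl [9] proved ambitability for one particular metrizable abelian group of this kind, and recorded the general question as open.

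### New results

**Theorem A.** *For every topological group $G$ the following are equivalent.*

1. *$G$ is precompact.*
2. *$G$ is uniquely amenable.*
3. *$S(G)$ has exactly one minimal subflow.*
4. *Proximality is a transitive relation in every $G$-flow.*

Call $A\subseteq G$ *thick* if for every finite $F\subseteq G$ there is $g\in G$ with $Fg\subseteq A$. Theorem A follows from a combinatorial statement.

**Theorem B.** *If $G$ is not precompact, there are thick sets $A,B\subseteq G$ and $U\in\mathcal N$ with $UA\cap B=\varnothing$.*

For SIN groups the method gives more.

**Theorem C.** *Every non-precompact SIN group is ambitable.*

This determines both topological centres for every SIN group (Corollary 8). All proofs are in ZFC. We do not settle Pachl's three questions for groups that are not SIN.

### The method

Our argument has a parallel in the idea behind the Katětov–Shirota theorem of Garrido and Meroño [2, §5]. They test a point of the Samuel compactification against a uniform partition. Uniformly separated sets have disjoint closures, so the subfamilies whose union approaches the point form an ultrafilter. The completeness of that ultrafilter then locates the point, provided no measurable cardinal intervenes.

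We consider a hypothetical unique minimal subflow. A group may have no nontrivial uniform partition; we use families of sets that stay uniformly away from the subflow. The analogue of the degree of completeness is the least size $\lambda$ of such a family with thick union.

The main step, Lemma 5, shows that exchanging left and right in the definition of thickness cannot lower $\lambda$. Proposition 2 then gives a contradiction for every value of $\lambda$, so no hypothesis on measurable cardinals is needed.

## 2. A criterion for separated thick sets

Call $A\subseteq G$ *co-thick* if $A^{-1}$ is thick. Equivalently, for every finite $F$ there is $g$ with $gF\subseteq A$. Supersets and right translates of thick sets are thick.

The first lemma is an induction in the style of B. H. Neumann's covering lemma [6]. Its point is that a single finite set $T$ serves all sets of a given size.

**Lemma 1.** *Let $Y\subseteq G$, and suppose that $YS$ is not co-thick for any finite $S\subseteq G$. Then for every $n$ there is a finite $T\subseteq G$ with the following property: whenever $|F|\le n$, some $t\in T$ satisfies $Ft\cap Y=\varnothing$.*

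*Proof.* For $n=0$ take $T=\{e\}$. Suppose $T$ works for $n$. Since $YT^{-1}$ is not co-thick, there is a finite $S$ such that $xS\not\subseteq YT^{-1}$ for every $x\in G$.

Let $F=F'\cup\{x\}$ with $|F'|\le n$. Choose $s\in S$ with $xs\notin YT^{-1}$. Then choose $t\in T$ with $F'st\cap Y=\varnothing$. We also have $xst\notin Y$. So $ST$ works for $n+1$. ∎

The next recursion is modelled on [7, §4]. The difference is that each step handles all $n$-element subsets of a given set at once.

**Proposition 2.** *Let $\lambda$ be an infinite cardinal, let $U\in\mathcal N$, and let $\mathcal D$ be a family of at most $\lambda$ subsets of $G$. Suppose that*

- *$\bigcup\mathcal D$ is thick, and*
- *no union of fewer than $\lambda$ sets of the form $UDg$, with $D\in\mathcal D$ and $g\in G$, is co-thick.*

*Then for every subgroup $L$ with $|L|<\lambda$ there are thick sets $A_i$ $(i<\lambda)$ such that $A_iL=A_i$, and $UA_i\cap A_j=\varnothing$ for $i\ne j$.*

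*Proof.* Enumerate as $(K_\alpha,n_\alpha,i_\alpha)$, $\alpha<\lambda$, all triples $(K,n,i)$ in which $K$ is a finite union of members of $\mathcal D$, $n<\omega$ and $i<\lambda$.

We choose finite sets $T_\alpha$ recursively. Given $T_\beta$ for $\beta<\alpha$, put
$$Y_\alpha=\bigcup_{\beta<\alpha}UK_\beta T_\beta L .$$
For finite $S$, the set $Y_\alpha S$ is a union of fewer than $\lambda$ sets $UDg$. Indeed, their number is finite if $\lambda=\aleph_0$, and is at most $\max(|\alpha|,|L|,\aleph_0)<\lambda$ otherwise. So Lemma 1 applies to $Y_\alpha$ and $n_\alpha$. Let $T_\alpha$ be the finite set it provides.

Define
$$R_\alpha=K_\alpha T_\alpha L\setminus Y_\alpha,\qquad A_i=\bigcup\{R_\alpha:i_\alpha=i\}.$$
Each $R_\alpha$ is invariant under right multiplication by $L$. If $\beta<\alpha$, then $UR_\beta\subseteq Y_\alpha$, so $UR_\beta\cap R_\alpha=\varnothing$. As $U$ is symmetric, $UA_i\cap A_j=\varnothing$ for $i\neq j$.

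To see that $A_i$ is thick, let $F$ be finite. Since $\bigcup\mathcal D$ is thick, some translate $Fg$ lies in a finite union $K$ of members of $\mathcal D$. Let $\alpha$ be the index of $(K,|F|,i)$. Some $t\in T_\alpha$ satisfies $Fgt\cap Y_\alpha=\varnothing$. Then $Fgt\subseteq R_\alpha\subseteq A_i$. ∎

## 3. Proof of Theorem B

Throughout this section we assume, for a contradiction, that $G$ is not precompact and that

$$UA\cap B\neq\varnothing\quad\text{for all thick }A,B\subseteq G\text{ and all }U\in\mathcal N. \tag{P}$$

**Lemma 3.** *Let $U\in\mathcal N$.*

(a) *If $A$ and $B$ are thick, then $UA\cap B$ is thick.*

(b) *If $C$ is co-thick, then $CU$ is thick.*

*Proof.* (a) Let $F$ be finite. The set $A_F=\{g:Fg\subseteq A\}$ is thick, because $FKg\subseteq A$ implies $Kg\subseteq A_F$. Likewise $B_F$ is thick.

Choose $V\in\mathcal N$ with $xV\subseteq Ux$ for all $x\in F$. By (P) there are $v\in V$ and $a\in A_F$ with $va\in B_F$. Then $Fva\subseteq B$ and $Fva\subseteq UFa\subseteq UA$.

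(b) The set $A=C^{-1}$ is thick, and so are its right translates. Let $F$ be finite. By (a) and induction, $\bigcap_{x\in F}UAx$ is thick, so it contains some element $g$. For $x\in F$ we have $gx^{-1}\in UC^{-1}$, that is, $xg^{-1}\in CU$. Thus $Fg^{-1}\subseteq CU$. ∎

Call $D\subseteq G$ *small* if $G\setminus VDV$ is thick for some $V\in\mathcal N$.

**Lemma 4.**

(a) *Subsets, right translates and finite unions of small sets are small.*

(b) *If $D$ is small, then $DW$ is small for some $W\in\mathcal N$.*

(c) *A small set is neither thick nor co-thick.*

(d) *If $C$ is co-thick and $U,V\in\mathcal N$, then $G\setminus UCV$ is small.*

(e) *Some $W\in\mathcal N$ is small.*

*Proof.* (a) The claim for subsets is clear. Suppose $V$ witnesses that $D$ is small, and let $g\in G$. Choose $W\in\mathcal N$ with $W\subseteq V$ and $gW\subseteq Vg$. Then $WDgW\subseteq VDVg$, so $Dg$ is small.

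Now let $D_1,D_2$ be small. Choose $V\in\mathcal N$ such that both sets $A_k=G\setminus VD_kV$ are thick, and $W\in\mathcal N$ with $W^2\subseteq V$. The set $WA_1\cap A_2$ is thick by Lemma 3(a), and it misses $W(D_1\cup D_2)W$.

(b) If $V$ witnesses that $D$ is small and $W^2\subseteq V$, then $W(DW)W\subseteq VDV$.

(c) Let $G\setminus VDV$ be thick. This set misses $V(DV)$, so $DV$ is not thick, by (P). Hence $D$ is not thick. By Lemma 3(b), $D$ is not co-thick either.

(d) Choose $W\in\mathcal N$ with $W\subseteq U$ and $W^2\subseteq V$. The set $CW$ is thick by Lemma 3(b). It misses $W(G\setminus UCV)W$, because $W(CW)W\subseteq UCV$.

(e) As $G$ is not precompact, there is $V\in\mathcal N$ such that $G\ne F^{-1}V$ for every finite $F$. If $g\notin F^{-1}V$, then $Fg\cap V=\varnothing$. So $G\setminus V$ is thick, and any $W\in\mathcal N$ with $W^3\subseteq V$ is small. ∎

Call a family $\mathcal D$ of subsets of $G$ *uniformly small* if there is a single $U\in\mathcal N$ such that $UD$ is small for every $D\in\mathcal D$. The neighbourhoods witnessing that the sets $UD$ are small may depend on $D$.

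By Lemma 4(a) and (e), the family of all singletons is uniformly small. We may therefore define
$$\lambda=\min\Big\{|\mathcal D|:\ \mathcal D\text{ is uniformly small and }\bigcup\mathcal D\text{ is thick}\Big\}.$$
By Lemma 4(a) and (c), $\lambda$ is infinite.

**Lemma 5.** *If $\mathcal D$ is uniformly small and $|\mathcal D|<\lambda$, then $\bigcup\mathcal D$ is not co-thick.*

*Proof.* Suppose that $C=\bigcup\mathcal D$ is co-thick. By Lemma 4(a) and (c), $\mathcal D$ is infinite. We shall construct a uniformly small family of size at most $|\mathcal D|$ with thick union, contradicting the definition of $\lambda$.

Choose $U\in\mathcal N$ such that $U^3D$ is small for every $D\in\mathcal D$, and let
$$\mathcal S=\{E\subseteq G: UE\text{ is small}\}.$$
The family $\mathcal S$ is closed under finite unions. It contains $\varnothing$ and every $U^2D$ with $D\in\mathcal D$.

For each $E\in\mathcal S$, use Lemma 4(b) to fix $V_E\in\mathcal N$ with $EV_E\in\mathcal S$. Put
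$$N_E=G\setminus U^2CV_E .$$
Then $UN_E\subseteq G\setminus UCV_E$. So $N_E\in\mathcal S$ by Lemma 4(d).

Let $\mathcal E$ be the smallest subfamily of $\mathcal S$ that contains $\varnothing$ and is closed under the operations
$$E\longmapsto EV_E\cup U^2D\qquad(D\in\mathcal D).$$
Each member of $\mathcal E$ is determined by a finite sequence from $\mathcal D$, so $|\mathcal E|\le|\mathcal D|$. The family $\{E\cup N_E:E\in\mathcal E\}$ is contained in $\mathcal S$ and is therefore uniformly small. It remains to show that its union is thick.

Let $F$ be finite. Choose $g\in G$ and $E\in\mathcal E$ so that $|Fg\cap E|$ is as large as possible. We claim that $Fg\subseteq E\cup N_E$.

Otherwise, take $x\in Fg$ outside $E\cup N_E$. Then $x\in U^2DV_E$ for some $D\in\mathcal D$. Hence $xv\in U^2D$ for some $v\in V_E$. The set $E'=EV_E\cup U^2D$ belongs to $\mathcal E$, and
$$Fgv\cap E'\ \supseteq\ \big((Fg\cap E)\cup\{x\}\big)v .$$
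Since $x\notin E$, this contradicts maximality. ∎

*Proof of Theorem B.* Let $\mathcal D$ be a uniformly small family of size $\lambda$ with thick union. Choose $U\in\mathcal N$ such that $U^2D$ is small for every $D\in\mathcal D$.

By Lemma 4(a), the family $\{UDg:D\in\mathcal D,\ g\in G\}$ is uniformly small. By Lemma 5, no union of fewer than $\lambda$ of its members is co-thick. Proposition 2, with $L=\{e\}$, now gives thick sets $A_0,A_1$ with $UA_0\cap A_1=\varnothing$. This contradicts (P). ∎

## 4. Proof of Theorem A

**(1) implies (2) and (4).** These implications are standard. If $G$ is precompact, then $S(G)$ is its completion, a compact group. Haar measure is the only $G$-invariant Radon probability measure on it, which gives (2). The action on any $G$-flow extends to this compact group. Hence proximal points are equal, which gives (4).

**(2) implies (3).** Invariant means on $\mathrm{RUC}(G)$ correspond to invariant Radon probability measures on $S(G)$. Let $m$ be the unique such measure, and let $I$ be a minimal subflow.

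The universal property of the greatest ambit gives a continuous equivariant map $S(G)\to I$. The image of $m$ under this map is invariant, so it equals $m$. Thus $m(I)=1$. Distinct minimal subflows are disjoint, so there is only one.

**Each of (3) and (4) implies (1).** Suppose $G$ is not precompact, and take $A,B,U$ from Theorem B. Choose a continuous right-invariant pseudometric $\Delta$ with $\{x:\Delta(x,e)<1\}\subseteq U$. The function
$$f(x)=\min\{1,\Delta(x,A)\}$$
belongs to $\mathcal L(\Delta)$. It equals $0$ on $A$ and $1$ on $B$. So the closures $\overline A$ and $\overline B$ in $S(G)$ are disjoint.

Since $A$ is thick, the sets $x^{-1}\overline A$, $x\in G$, have the finite intersection property. Their intersection is a nonempty closed invariant subset of $\overline A$, so $\overline A$ contains a minimal subflow. The same holds for $\overline B$. Thus (3) fails.

Thickness of $A$ and $B$ also shows that the constant functions $0$ and $1$ lie in $\overline{Gf}$. They are fixed points of the flow $\mathcal L(\Delta)$. Hence each is proximal to $f$, but they are not proximal to each other. Thus (4) fails. ∎

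## 5. Proof of Theorem C

Let $G$ be a non-precompact SIN group, and let $\Delta$ be a continuous right-invariant pseudometric on $G$. Enlarging $\Delta$, we may assume that it is not totally bounded. Put
$$d(x,y)=\sup_{g\in G}\min\{1,\Delta(gx,gy)\}.$$
This pseudometric is bi-invariant and not totally bounded. It is continuous because $G$ is SIN. Also $\mathcal L(\Delta)\subseteq\mathcal L(d)$. So it suffices to find $f\in\mathrm{RUC}(G)$ with $\mathcal L(d)\subseteq\overline{Gf}$.

All metric notions below refer to $d$. We use the standard fact that a Lipschitz function from a subset of $G$ to a compact interval extends to a Lipschitz function from $G$ to that interval.

The balls $B_r=\{x:d(x,e)<r\}$ are symmetric and conjugation-invariant, and $B_rB_s\subseteq B_{r+s}$. Let
$$\kappa(r)=\min\{|P|:B_rP=G\}.$$
The function $\kappa$ is non-increasing, and $\kappa(r)$ is infinite for small $r$.

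### Case 1: $\kappa$ is constant on some interval $(0,r]$

Here the argument of [7, §4] applies; we include it for completeness.

Let $\lambda=\kappa(r)$, an infinite cardinal. There is a dense set $N\subseteq G$ with $|N|\le\lambda$. Restriction embeds the compact space $\mathcal L(d)$ in $[0,1]^N$, so $\mathcal L(d)$ has a dense subset $H$ with $|H|\le\lambda$. List all pairs consisting of a finite subset of $N$ and a member of $H$ as $(F_\alpha,h_\alpha)$, $\alpha<\lambda$.

Recursively choose $g_\alpha$ so that $F_\alpha g_\alpha$ is at distance at least $r$ from $F_\beta g_\beta$ for every $\beta<\alpha$. The forbidden elements lie in the balls $B_rx^{-1}y$ with $x\in F_\alpha$ and $y\in\bigcup_{\beta<\alpha}F_\beta g_\beta$. There are fewer than $\lambda$ such balls, so the choice is possible.

Set $f(xg_\alpha)=h_\alpha(x)$ for $x\in F_\alpha$. This function is Lipschitz with constant $\max(1,1/r)$. Extend it to a Lipschitz function $f:G\to[0,1]$.

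Every $h\in H$ agrees on any given finite subset of $N$ with a translate of $f$. All these translates have the same Lipschitz constant, and $N$ is dense. Hence $H\subseteq\overline{Gf}$, and so $\mathcal L(d)\subseteq\overline{Gf}$.

### Case 2: for every $s>0$ there is $r>0$ with $\kappa(r)>\kappa(s)$

**Lemma 6.** *Suppose that $\mu=\kappa(s)$ is infinite and that $L$ is a subgroup with $|L|\le\mu$. Then there are $\delta>0$ and thick sets $A_i$ $(i<\mu)$ such that $A_iL=A_i$, and $d(A_i,A_j)\ge\delta$ for $i\neq j$.*

*Proof.* Define
$$\theta(r)=\min\{|P|:B_rP\text{ is thick}\}.$$
If $B_rP$ is thick and $x\in G$, there is $g$ with $g,xg\in B_rP$. Then $x\in B_rPP^{-1}B_r\subseteq B_{2r}PP^{-1}$. Therefore $\kappa(2r)\le\theta(r)^2$.

Choose $r_0$ with $\kappa(2r_0)>\mu$. Then $\theta(r)>\mu$ for all $r\in(0,r_0)$. Since cardinals are well ordered, $\theta$ attains a minimum $\lambda>\mu$ on the open interval $(0,r_0)$, say at $r$. Choose $\delta>0$ with $r+\delta<r_0$. Then $\theta(r+\delta)\ge\lambda$.

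Take $P$ with $|P|=\lambda$ and $B_rP$ thick. Let $\mathcal D=\{B_rp:p\in P\}$ and $U=B_\delta$. A union of fewer than $\lambda$ sets $UDg$ is contained in $B_{r+\delta}Q$ for some $Q$ with $|Q|<\lambda$. It is not co-thick, because
$$(B_{r+\delta}Q)^{-1}=B_{r+\delta}Q^{-1}$$
is not thick. Now apply Proposition 2 and keep $\mu$ of the resulting sets. ∎

As in Pachl's example [9], we construct $f$ one scale at a time. Lemma 6 takes the place of the coordinate projections available in that example.

Call a function $f$ *$\varepsilon$-universal* if for every $h\in\mathcal L(d)$ and every finite $F\subseteq G$ there is $g\in G$ with
$$|f(xg)-h(x)|\le\varepsilon\qquad(x\in F).$$

**Lemma 7.** *Let $\varepsilon>0$, and let $f$ be bounded, Lipschitz and $\varepsilon$-universal. Then there is a bounded, Lipschitz, $\varepsilon/2$-universal function $f'$ with $\|f'-f\|_\infty\le\varepsilon$.*

*Proof.* Let $c$ be a Lipschitz constant for $f$. Choose $s>0$ so small that $\mu=\kappa(s)$ is infinite and $(c+8)s\le\varepsilon/2$. Let $L$ be a subgroup of size $\mu$ with $B_sL=G$.

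The space $[0,1]^L$ has weight $\mu$. So there are $h_i\in\mathcal L(d)$, $i<\mu$, whose restrictions to $L$ are dense in $\{h|_L:h\in\mathcal L(d)\}$. Every point of $G$ is within $s$ of $L$. Hence, for every $h\in\mathcal L(d)$ and every finite $F\subseteq G$, some $i$ satisfies
$$|h_i-h|\le3s\quad\text{on }F. \tag{$*$}$$

Take $\delta$ and the sets $A_i$ from Lemma 6. Let $\tau(t)=\max\{-\varepsilon,\min\{\varepsilon,t\}\}$, and define
$$\varphi(x)=\tau\big(h_i(x)-f(x)\big)\qquad(x\in A_i).$$
On $\bigcup_iA_i$ this function is Lipschitz with constant $\max(c+1,\,2\varepsilon/\delta)$. Extend it to a Lipschitz function $\varphi:G\to[-\varepsilon,\varepsilon]$, and put $f'=f+\varphi$. It remains to check that $f'$ is $\varepsilon/2$-universal.

Let $h\in\mathcal L(d)$ and let $F$ be finite. Choose $g$ as in the definition of $\varepsilon$-universality for $f$. Put $F'=Fg$ and $h'(y)=h(yg^{-1})$. Then $h'\in\mathcal L(d)$, and $|f-h'|\le\varepsilon$ on $F'$. By $(*)$, there is $i$ with $|h_i-h'|\le3s$ on $F'$.

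Since $A_i$ is thick, $F'z\subseteq A_i$ for some $z$. Write $z=ul$ with $u\in B_s$ and $l\in L$. As $A_iL=A_i$, we get $F'u\subseteq A_i$.

Let $y\in F'$. Left invariance gives $d(yu,y)<s$. Therefore
$$|h_i(yu)-h'(y)|\le4s,\qquad |h_i(yu)-f(yu)|\le\varepsilon+(c+4)s .$$
The second inequality and the definition of $\varphi$ give $|f'(yu)-h_i(yu)|\le(c+4)s$. Combining this with the first inequality,
$$|f'(yu)-h'(y)|\le(c+8)s\le\varepsilon/2 .$$
That is, $|f'(xgu)-h(x)|\le\varepsilon/2$ for all $x\in F$. ∎

The function $f_0=0$ is $1$-universal. By Lemma 7 there are bounded Lipschitz functions $f_n$ such that $f_n$ is $2^{-n}$-universal and $\|f_{n+1}-f_n\|_\infty\le2^{-n}$. Their uniform limit $f$ belongs to $\mathrm{RUC}(G)$ and is $(3\cdot2^{-n})$-universal for every $n$. Hence $\mathcal L(d)\subseteq\overline{Gf}$. This proves Theorem C. ∎

### Topological centres

The space $\mathrm{RUC}(G)^*$ is a semigroup under the convolution
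$$(m*n)(f)=m\big(x\mapsto n(y\mapsto f(xy))\big),$$
and $S(G)$ is a subsemigroup. The *topological centre* of either semigroup consists of its elements $m$ for which $n\mapsto m*n$ is weak\* continuous on that semigroup. A functional in $\mathrm{RUC}(G)^*$ is a *uniform measure* if it is continuous on every compact set $\mathcal L(\Delta)$.

**Corollary 8.** *Let $G$ be any SIN group. The topological centre of $\mathrm{RUC}(G)^*$ is the space of uniform measures. The topological centre of $S(G)$ is the completion of $G$.*

*Proof.* Pachl [7, §5] proved both statements for every group that is precompact or ambitable. By Theorem C, every SIN group is one or the other. ∎
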